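\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\convp}{\xrightarrow{p}}
\newcommand{\convd}{\Rightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
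\DeclareMathOperator*{\Res}{Res}
\title{The Hill Estimator in Preferential Attachment\\ with an Unknown Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the limiting behavior of the Hill estimator computed from
the $k$ largest degrees of a preferential attachment graph whose rule
is only asymptotically linear. Every vertex brings $m\ge1$ edges and
may carry a bounded additive fitness and one of finitely many
multiplicative fitness values. Let $p$ be the tail exponent. At ranks
where the bias is negligible, the estimator is asymptotically normal at
rate $\sqrt k$ if and only if an explicit meromorphic function has no
pole other than $p$ in the half-plane $\re z\ge p/2$. Its variance can
exceed the variance for independent observations by any factor. The
condition fails in standard models. In the Bianconi--Barab\'asi model
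in which one vertex in ten is twice as fit as the others, the error has
exact order $k^{-9/25}$. We then construct a filtered Hill estimator,
using only the largest degrees, that is asymptotically normal at rate
$\sqrt k$ for every rule with no pole exactly on the line $\re z=p/2$.
Its variation across ranks gives a standard error, and hence confidence
intervals with asymptotically exact coverage, without fitting the rule
or the fitness law. The proof expands the empirical tail into finitely
many random powers and a sum of independent terms.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a preferential attachment graph, a vertex attracts new edges at a
rate determined by its degree \citep{ba}. A power-law tail arises not
only for affine rates, but also for rates that become linear at large
degrees \citep{rtv,boughen} and for rates that differ between vertices
\citep{bb,borgs}. The estimator of \citet{hill} is attractive here
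because it refers to none of these choices. Likelihood methods need a
parametric rule \citep{gao}, whereas tail estimators are recommended
precisely when the rule is in doubt \citep{wan,voitalov}. A confidence
interval built on the Hill estimator should therefore remain valid when
the rule is unknown.

The existing theory concerns affine rules. \citet{wr} established
consistency. \citet{wanga} proved asymptotic normality for the weight
$d+\delta$ and any fixed number of edges per vertex. The limiting
variance there is strictly below the value $\alpha^2$ for independent
observations with extreme-value index $\alpha$ \citep{dehaan}.
\citet{wangb} extended that analysis to the rank chosen by minimum
distance. In the affine model the total attachment weight is
deterministic, so each degree is a Markov chain, and the standard error
is a known function of $\alpha$ and the number of edges per vertex.
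Neither property survives a change of the rule at a single degree.

Other results point in the same direction as the affine case.
\citet{cirkovic} obtained the variance $\alpha^2$ for graphs with
independent vertex weights, and \citet{einmahl} showed that
heterogeneity among independent observations reduces the variance. One
might conclude that the classical interval is at worst conservative for
network degrees. We show that its coverage can instead tend to zero.

The mechanism is known from urns and branching processes. Their
fluctuations are Gaussian on the usual scale when all secondary
characteristic roots have real part less than half the leading root,
and are larger otherwise \citep{janson}. \citet{ikm} proved such an
expansion for Crump--Mode--Jagers processes, and \citet{kkm} treat
several types. The theorem of \citet{ikm} concerns a fixed
characteristic at a deterministic time. In our setting its hypotheses
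require one edge per vertex and $\alpha<1/2$, which excludes degree laws
with infinite variance. The Hill estimator also involves a random
threshold that diverges with the size of the graph.

We treat asymptotically linear rules with fitness, for every $m\ge1$
and the whole range $0<\alpha<1$. Theorem~\ref{thm:hill} gives a
necessary and sufficient condition for asymptotic normality at rate
$\sqrt k$, and identifies the limit in every case. For affine rules it
recovers the theorem of \citet{wanga} on the same range of ranks.
Corollary~\ref{cor:examples} shows that the condition fails with two
fitness values, and that the error can decay more slowly than any
prescribed power of $k$ even without fitness. Theorem~\ref{thm:filter}
repairs the failure. A single procedure, which fits no attachment rule,
has rate $\sqrt k$ and a standard normal studentized limit outside one
boundary case. It combines Prony's method for exponential sums
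\citep{prony} with linear combinations across thresholds, in the spirit
of the generalized jackknife \citep{gomes}. The standard error is a
logarithmic average of the kind used in almost sure central limit
theory \citep{bercu}.

The proof embeds the degrees in independent pure-birth processes,
following \citet{ags}. As in \citet{ikm}, we reveal the entire life of
one vertex at a time, which turns centered sums into martingales. The
birth times define a random Dirichlet series. We continue it
analytically and compare it with a series of independent terms, the
difference being analytic across the critical line. A contour shift
then separates finitely many random powers from the Gaussian
fluctuations. The error bounds hold almost surely and uniformly in the
threshold, so they apply at order statistics.

The model and the results are in Section~\ref{sec:model}, and the
proofs of the two theorems are in Section~\ref{sec:proofs}.
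Section~\ref{sec:discussion} explains their limits.
Appendix~\ref{sec:tools} collects estimates for one vertex, and
Appendix~\ref{sec:examples} works out the examples.

\section{Model and results}\label{sec:model}
\subsection{Sequential attachment with a general rule}
Fix $m\ge1$, and let $f,f_1,f_2,\ldots$ be iid random functions from
$\{m,m+1,\ldots\}$ to $(0,\infty)$. Vertices $1$ and $2$ begin with $m$
parallel edges. Each vertex $t\ge3$ attaches $m$ edges one after
another, and each of these selects $v<t$ with probability
\[
 f_v(D_v)\Big/\sum_{u<t}f_u(D_u),
\]
where the degrees $D_u$ count all edges placed so far. Let $D_v(n)$ be
the degree of $v$ once vertex $n$ has placed its edges.

We assume that $f$ has a slope $\lambda$, whose law has finite support
$\Lambda\subset(0,1]$ with $1\in\Lambda$, and that almost surely
\begin{equation}\label{eq:rule}
 f(d)\ge c,\qquad |f(d)-\lambda d|\le Cd^\eta\qquad(d\ge m)
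\end{equation}
for deterministic $c,C>0$ and $\eta\in[0,1/2]$. The requirement
$\max\Lambda=1$ is a normalization. No monotonicity is assumed. The
class contains the affine rules, the spliced rules of \citet{boughen},
bounded additive fitness with weights bounded away from zero, and the
model of \citet{bb} with finitely many fitness values.

Given $f$, let $X$ be the pure-birth process that starts at $m$ and
leaves $d$ at rate $f(d)$. Let $\sigma_d$ be the time at which it
leaves $d$. Define
\begin{equation}\label{eq:transforms}
\begin{gathered}
 q_d(z)=\E(e^{-z\sigma_d}\mid f)=\prod_{j=m}^d\frac{f(j)}{f(j)+z},
 \qquad L(z)=\sum_{d\ge m}e^{-z\sigma_d},\qquad
 Y=\lim_{d\to\infty}de^{-\sigma_d},\\
 \ell(z)=\E L(z)=\sum_{d\ge m}\E q_d(z),\qquad
 M(z)=\E Y^z=\lim_{d\to\infty}d^z\,\E q_d(z).
\end{gathered}
\end{equation}
By Lemmas~\ref{lem:one-vertex} and~\ref{lem:continuation}, $M$ is
analytic for $\re z>0$, while $L$ and $\ell$ converge for $\re z>1$ and
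extend meromorphically to $\re z>1/2$. There is a unique $p>1$ with
$\ell(p)=m$. The proportion of degrees exceeding $d$ converges to
$\E q_d(p)\sim M(p)d^{-p}$; see~\eqref{eq:degree-law}. The quantity to
be estimated is $\alpha=1/p$.

Order the degrees as $D_{(1)}(n)\ge\cdots\ge D_{(n)}(n)$, and put
$y_k=D_{(k+1)}(n)$ and
\[
 \cN_n(y)=\sum_{v\le n}\one\{D_v(n)>y\},\qquad
 \cA_n(y)=\sum_{v\le n}\log_+\frac{D_v(n)}y .
\]
The Hill estimator is $\widehat\alpha_n(k)=\cA_n(y_k)/k$. Let
$\lambda_*$ be the largest slope below one and set
$\rho=\min\{1-\eta,\ p(1/\lambda_*-1)\}$, with $\rho=1-\eta$ when
$\Lambda=\{1\}$. We use deterministic ranks $k=k_n$ such that
\begin{equation}\label{eq:rate}
 k\to\infty,\qquad \sqrt k\,(k/n)^{\alpha\rho}\to0 .
\end{equation}
For an affine rule $\rho=1$, and this is the condition of
\citet{wanga}.

\subsection{The limit theorem}
Let $\cP$ be the set of poles $z\ne p$ of
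\begin{equation}\label{eq:transfer}
 \frac{M(z)}{m-\ell(z)}
\end{equation}
in the half-plane $\re z\ge p/2$. This set is finite, is closed under
conjugation, and lies in $\re z<p$. If $f$ is nonrandom on the event
$\{\lambda=1\}$, then $M$ has no zeros, and $\cP$ consists of all roots
$z\ne p$ of $\ell(z)=m$ in that half-plane. When $\cP$ is nonempty, put
$\theta=\alpha\max_{z\in\cP}\re z\in[1/2,1)$. Let $r$ be the largest
order of a pole with real part $\theta p$, and let $\cZ$ be the set of
such poles of order $r$. Finally, define
\[
 \Phi(z)=Y^z-M(z)\frac{m-L(z)}{m-\ell(z)} .
\]

\begin{theorem}\label{thm:hill}
Assume~\eqref{eq:rule} and~\eqref{eq:rate}.
\begin{enumerate}
\item[(i)] If $\cP$ is empty, then
$\sqrt k\{\widehat\alpha_n(k)-\alpha\}\convd N(0,V)$, where
\begin{equation}\label{eq:variance}
 V=\frac1{2\pi pM(p)}\int_\R
   \frac{\E|\Phi(p/2+\ii\omega)|^2}{p^2/4+\omega^2}\dd\omega
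   \in(0,\infty).
\end{equation}
\item[(ii)] If $\theta=1/2$, then
$\sqrt k\,(\log k)^{1/2-r}\{\widehat\alpha_n(k)-\alpha\}\convd N(0,V_*)$,
where $V_*>0$ is given by~\eqref{eq:critical-variance}.
\item[(iii)] If $\theta>1/2$, there are almost surely nonzero complex
random variables $Z_z$, not depending on the sequence $k_n$, such that
\[
 k^{1-\theta}(\log k)^{1-r}\{\widehat\alpha_n(k)-\alpha\}
 -\sum_{z\in\cZ}Z_z\,k^{\ii\alpha\im z}\longrightarrow0
 \quad\hbox{almost surely}.
\]
\end{enumerate}
In cases (ii) and (iii),
$\sqrt k\,|\widehat\alpha_n(k)-\alpha|\to\infty$ in probability.
\end{theorem}

When $\cP$ is nonempty, any interval centered at the Hill estimator
with length $O_p(k^{-1/2})$ therefore has coverage tending to zero.
Appendix~\ref{sec:examples} shows that case (i) contains an explicit
neighborhood of the affine rules, and that~\eqref{eq:variance} reduces
there, at the affine rules themselves, to the variance of
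\citet{wanga}. It also proves the following statements.

\begin{corollary}\label{cor:examples}
Fix $m\ge1$. In (a) and (b), let $f(d)=\lambda d$, where $\lambda=1$
with probability $a\in(0,1)$ and $\lambda=1/2$ otherwise.
\begin{enumerate}
\item[(a)] Case (i) holds if and only if $a>3\sqrt2-4$. For $a=1/10$ we
have $\alpha=4/5$, and $k^{9/25}\{\widehat\alpha_n(k)-\alpha\}$
converges almost surely to a nonzero limit whenever $k\to\infty$ and
$k=o(n^{8/13})$.
\item[(b)] As $a\downarrow3\sqrt2-4$, $V/\alpha^2\to\infty$.
\item[(c)] For all $\alpha\in(0,1)$ and $\theta_0<1$ there is a
nonrandom nondecreasing rule, affine beyond some degree, with index
$\alpha$ and $\theta>\theta_0$.
\end{enumerate}
\end{corollary}

\subsection{Confidence intervals without the rule}
Each pole $z$ adds a random multiple of $y^{-z}$ to the empirical tail.
We remove these terms with a filter learned from the data. For a real
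polynomial $B(t)=\sum_lb_lt^l$ and a function $g$, write
$Bg(y)=\sum_lb_lg(2^ly)$. This operation annihilates $y^{-z}$ when
$B(2^{-z})=0$.

Choose a pilot rank $k'=k'_n$ that satisfies~\eqref{eq:rate} and
$k'/k\to\infty$. One exists for every $k$ satisfying~\eqref{eq:rate}.
For $\nu=1,2,\ldots$, minimize
\begin{equation}\label{eq:least-squares}
 \int_1^2\{B\cN_n(ty_{k'})\}^2\frac{\dd t}t
\end{equation}
over monic $B$ of degree $\nu$. Stop at the first $\nu$ for which the
minimum is at most $k'\log k'$. The search ends, because $B=t^\nu$
gives zero for large $\nu$. Let $\widehat Q_+$ be the minimizer, taking
the one of least coefficient norm in case of ties. If $\widehat Q_+$
has exactly one root $\widehat t$ of smallest modulus, counted with
multiplicity, put $\widehat Q(t)=\widehat Q_+(t)/(t-\widehat t)$.
Otherwise put $\widehat Q=1$. Define
\begin{equation}\label{eq:filtered}
 \widetilde\alpha_n(j)=\frac{\widehat Q\cA_n(y_j)}{\widehat Q\cN_n(y_j)},
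 \qquad
 \widetilde V_n=\frac2{\log k}\sum_{\sqrt k<j\le k}
     \{\widetilde\alpha_n(j)-\widetilde\alpha_n(k)\}^2,
\end{equation}
where a ratio with zero denominator is set to zero.

\begin{theorem}\label{thm:filter}
Assume~\eqref{eq:rule} and~\eqref{eq:rate}, and suppose that no point
of $\cP$ lies on the line $\re z=p/2$. There is a constant
$\widetilde V\in(0,\infty)$ such that
\[
 \sqrt k\{\widetilde\alpha_n(k)-\alpha\}\convd N(0,\widetilde V),
 \qquad \widetilde V_n\convp\widetilde V .
\]
Hence, if $u_\gamma$ is the $(1-\gamma/2)$-quantile of $N(0,1)$, the
interval $\widetilde\alpha_n(k)\pm u_\gamma(\widetilde V_n/k)^{1/2}$
has asymptotic coverage $1-\gamma$. If $\cP$ is empty, then
$\PP(\widehat Q=1)\to1$ and $\widetilde V=V$, and the same conclusions
hold with $\widehat\alpha_n$ in place of $\widetilde\alpha_n$
throughout.
\end{theorem}

Thus the filter costs nothing asymptotically when the Hill estimator
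already has rate $\sqrt k$.

\section{Proofs of the limit theorems}\label{sec:proofs}
Let $(f_v,X_v)$ be independent copies of $(f,X)$. A subscript $v$ on a
function of $(f,X)$ denotes the corresponding copy. Put $T_1=T_2=0$ and
start $X_v$ at time $T_v$. Let $J(t)$ be the total number of jumps by
time $t$, and for $v\ge3$ let $T_v$ be the time of jump number
$m(v-2)$. By lack of memory, the variables $D_v(n)=X_v(T_n-T_v)$ have
the joint law of the degrees, and we work with this version. The number
of vertices at time $t\ge0$ is $N(t)=2+\lfloor J(t)/m\rfloor$, and
$N(t)=0$ for $t<0$.

Let $\G_v$ be generated by the entire paths $(f_u,X_u)$, $u\le v$. Then
$T_v$ is $\G_{v-1}$-measurable and $(f_v,X_v)$ is independent of
$\G_{v-1}$. Except in Lemma~\ref{lem:crude}, martingales in this
section refer to this filtration. Put
\begin{equation}\label{eq:notation}
\begin{gathered}
 \Pi(z)=\prod_{\mu\in\Lambda}(z-\mu),\qquad
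 \Delta=\Pi\,(m-\ell),\qquad U=\Pi\,(L-\ell),\\
 \zeta_d=\sigma_d-\log d,\qquad \zeta=-\log Y\in(-\infty,\infty],\\
 F(u)=\PP(\zeta\le u),\qquad \varpi(u)=\min(e^{pu/2},e^{2pu}).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:continuation}, $\Delta$ and $U$ are analytic for
$\re z>1/2$. For random quantities, $O(\cdot)$, $o(\cdot)$ and $\asymp$
hold almost surely, with constants that may be random but do not depend
on the running variables. We write $O_p$ and $o_p$ for bounds in
probability. The number $\varepsilon>0$ is deterministic and may
decrease from line to line.

\subsection{Birth times}
\begin{lemma}\label{lem:crude}
We have $e^{pT_v}\asymp v$.
\end{lemma}

\begin{proof}
Put $h_f(d)=\sum_{j\ge d}q_j(p)/q_{d-1}(p)$, with $q_{m-1}=1$. Then
$\E h_f(m)=m$ and
\[
 f(d)\{1+h_f(d+1)-h_f(d)\}=ph_f(d).
\]
By~\eqref{eq:rule},~\eqref{eq:products} and $p>1$, both $f(d)$ and
$h_f(d)$ are comparable to $d$ with deterministic constants. In
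particular the increments of $h_f$ are bounded.

Let $\tau_i$ be the time of the $i$th jump. Just after that time, let
$w_i$ be the total jump rate, and let $B_i$ be $(i\bmod m)$ plus the
sum of $h_{f_v}(D_v)$ over the existing vertices. Both are comparable
to $i+1$. Condition on the history up to $\tau_i$, including the rules
of the existing vertices. The next jump adds one increment of some
$h_{f_v}$ to $B_i$. It also adds either $1$ or, if a vertex is born, an
independent copy of $h_f(m)-(m-1)$, which has mean one. Thus
$B_{i+1}-B_i$ is bounded, with conditional mean
$p\{B_i-(i\bmod m)\}/w_i$. The waiting time $\tau_{i+1}-\tau_i$ is
exponential with mean $1/w_i$. The increments of $\log B_i-p\tau_i$
therefore have conditional mean and conditional second moment bounded
in absolute value by $C(i+1)^{-2}$. This sequence converges almost
surely, and $T_v=\tau_{m(v-2)}$.
\end{proof}

Call a function \emph{tame} on an open half-plane $\re z>c$ if it is
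analytic there and polynomially bounded on each closed vertical strip
of finite width inside it. For $1/2<c_1<c_2<\infty$, let $\mathcal H$
be the Hilbert space of analytic functions on $c_1<\re z<c_2$ with
\[
 \|g\|^2=\iint|g(z)|^2(1+|z|)^{-2|\Lambda|-6}\dd(\re z)\dd(\im z)<\infty.
\]
The mean value inequality gives $|g(z)|\le C\|g\|(1+|z|)^{|\Lambda|+3}$
on closed substrips. Lemma~\ref{lem:continuation} gives
$\E\|zU\|^2<\infty$, and $\E U=0$. Hence, for $\G_{v-1}$-measurable
analytic functions $g_v$ on the strip,
\begin{equation}\label{eq:hilbert}
 \sum_v\sup_z|g_v(z)/z|^2<\infty\ \hbox{a.s.}
 \quad\Longrightarrow\quad
 \sum_vg_vU_v\ \hbox{converges in $\mathcal H$ a.s.}
\end{equation}
Indeed, stopping before the first series exceeds a fixed level gives an
$L^2$-bounded martingale in $\mathcal H$. Put
$b(t)=2m-(J(t)\bmod m)$ and
\[
 R(z)=\sum_ve^{-zT_v}U_v(z)+z\Pi(z)\int_0^\infty e^{-zt}b(t)\dd t,
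 \qquad R^\circ(z)=\sum_vv^{-\alpha z}U_v(z).
\]
Both are tame on $\re z>p/2$, by~\eqref{eq:hilbert} and
Lemma~\ref{lem:crude}.

\begin{lemma}\label{lem:clock}
For $\re z>p$ we have $\sum_ve^{-zT_v}=R(z)/\Delta(z)$. The variable
$W=R(p)/\{p\Delta'(p)\}$ is almost surely positive, and
\begin{equation}\label{eq:clock}
 T_v=\alpha\log(v/W)+O(v^{-\varepsilon}).
\end{equation}
The function $H(z)=W^{-\alpha z}R(z)-R^\circ(z)$ extends to a tame
function on $\re z>p/2-\varepsilon$.
\end{lemma}

\begin{proof}
Multiply the identity $mN(t)=J(t)+b(t)$ by $ze^{-zt}$ and integrate
over $t\ge0$. The terms $N$ and $J$ give $\sum_ve^{-zT_v}$ and
$\sum_ve^{-zT_v}L_v(z)$, which converge absolutely for $\re z>p$.
Subtracting $\ell(z)\sum_ve^{-zT_v}$ proves the first assertion.

Choose $c\in(p/2,p)$ so that $p$ is the only zero of $\Delta$ in
$\re z\ge c$. For a sufficiently large fixed integer $j$, Laplace
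inversion and a shift of the contour to $\re z=c$ give
\[
 \sum_v\frac{(t-T_v)_+^j}{j!}
 =\frac1{2\pi\ii}\int_{\re z=2p}\frac{e^{zt}R(z)}{z^{j+1}\Delta(z)}\dd z
 =Wp^{-j}e^{pt}+O(e^{ct}).
\]
The $j$th forward difference of the left side with step $h\le1$,
divided by $h^j$, is an average of $N$ over $[t,t+jh]$. It lies between
$N(t)$ and $N(t+jh)$, and it equals $We^{pt}+O(he^{pt}+h^{-j}e^{ct})$.
Taking $h=e^{-(p-c)t/(j+1)}$ gives
$N(t)=We^{pt}+O(e^{(p-\varepsilon)t})$. Lemma~\ref{lem:crude} forces
$W>0$, and $N(T_v)=v$ for $v\ge2$ gives~\eqref{eq:clock}.

The variable $W_j=je^{-pT_j}$ is $\G_{j-1}$-measurable.
By~\eqref{eq:clock}, uniformly on strips and for $v\ge j$,
\begin{equation}\label{eq:frozen}
 e^{-zT_v}-(W_j/v)^{\alpha z}=O(|z|j^{-\varepsilon}v^{-\alpha\re z}),
 \qquad W_j^{\alpha z}-W^{\alpha z}=O(|z|j^{-\varepsilon}).
\end{equation}
For $2^i\le v<2^{i+1}$, write
\[
 e^{-zT_v}-(W/v)^{\alpha z}
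 =\{e^{-zT_v}-(W_{2^i}/v)^{\alpha z}\}
  +(W_{2^i}^{\alpha z}-W^{\alpha z})v^{-\alpha z}.
\]
Take $c_1\in(1/2,p/2)$ with $\alpha c_1+\varepsilon>1/2$. After
multiplication by $U_v$, the first terms form a convergent series in
$\mathcal H$ by~\eqref{eq:hilbert}. For the second terms, the block
sums $S_i(z)=\sum_{2^i\le v<2^{i+1}}v^{-\alpha z}U_v(z)$ satisfy
$\E\|zS_i\|^2\le C2^{i(1-2\alpha c_1)}$. Hence
$\sum_i2^{-i\varepsilon}\|zS_i\|<\infty$ almost surely, which suffices
by~\eqref{eq:frozen}. The integral term in $R$ is tame on $\re z>0$.
\end{proof}

By~\eqref{eq:clock}, $T_n-T_v=\alpha\log(n/v)+o(1)$ uniformly for
$\delta n\le v\le n$. The strong law, applied to blocks of $\delta n$
labels with $\delta\downarrow0$, gives the degree law
\begin{equation}\label{eq:degree-law}
 \frac{\cN_n(d)}n=\frac1n\sum_{v\le n}\one\{\sigma_{v,d}\le T_n-T_v\}
 \longrightarrow\int_0^1\PP(\sigma_d\le-\alpha\log t)\dd t=\E q_d(p).
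\end{equation}
The next lemma ensures that each pole to the right of the critical line
is present in almost every realization.

\begin{lemma}\label{lem:nonzero}
Let $\cZ'$ be a set of zeros of $\Delta$, closed under conjugation,
with common real part $\vartheta p$, where $1/2<\vartheta<1$. Let
$c_z$, $z\in\cZ'$, be constants, not all zero, with
$c_{\bar z}=\bar c_z$. Then
$\sum_{z\in\cZ'}c_zW^{-\alpha z}R(z)\ne0$ almost surely. In particular
$R(z)\ne0$ almost surely for each $z\in\cZ'$.
\end{lemma}

\begin{proof}
Let $R_j(z)$ be $R(z)$ with the sum restricted to $v<j$ and the
integral to $t\le T_j$. It is $\G_{j-1}$-measurable. For fixed $z$ with
$\re z>p/2$,
\[
 R(z)=R_j(z)+W_j^{\alpha z}\sum_{v\ge j}v^{-\alpha z}U_v(z)
       +o_p(j^{1/2-\alpha\re z}).
\]
Indeed, by~\eqref{eq:frozen} the remainder is a martingale with
predictable variation $O(j^{1-2\alpha\re z-2\varepsilon})$, plus an
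integral of size $O(j^{-\alpha\re z})$. The case $z=p$ shows that $W$
is within $O_p(j^{-1/2})$ of a $\G_{j-1}$-measurable variable. Since
$\vartheta<1$ and $W_j\to W$, the sum in the statement equals
\[
 A_j+B_j+o_p(j^{1/2-\vartheta}),\qquad
 B_j=\sum_{v\ge j}\sum_{z\in\cZ'}c_zv^{-\alpha z}U_v(z),
\]
where $A_j$ is $\G_{j-1}$-measurable and hence independent of $B_j$.

We have $\Var B_j=\sum_{v\ge j}v^{-2\vartheta}\chi(\log v)$, where
$\chi$ is a nonnegative trigonometric polynomial with mean value
$\sum_z|c_z|^2\E|U(z)|^2$. This mean is positive by
Lemma~\ref{lem:continuation}. The averages of $\chi$ over all intervals
of some fixed length are then bounded below, so
$\Var B_j\asymp j^{1-2\vartheta}$. The fourth moments of the summands
add to $O(j^{1-4\vartheta})$, and Lyapunov's theorem makes $B_j$
asymptotically normal. For every $\delta>0$, the probability that the
sum vanishes is thus at most
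$\limsup_j\sup_a\PP(|B_j-a|\le\delta j^{1/2-\vartheta})\le C\delta$.
The last assertion follows by taking $\cZ'=\{z,\bar z\}$.
\end{proof}

\subsection{Counts of large degrees}
Define
\[
 \cC_d(s)=\sum_v\one\{T_v+\zeta_{v,d}\le s\},\qquad
 \cC(s)=\sum_v\one\{T_v+\zeta_v\le s\}.
\]
For integers $d\ge m$ we have exactly $\cN_n(d)=\cC_d(T_n-\log d)$. We
compare the centered version of $\cC$ with a sum of independent terms:
\[
 I(s)=\cC(s)-\sum_vF(s-T_v),\qquad
 I^\circ(s)=\sum_v\bigl[\one\{\alpha\log v+\zeta_v\le s\}
                        -F(s-\alpha\log v)\bigr].
\]
Let $d_0$ be the constant in Lemma~\ref{lem:one-vertex}.

\begin{lemma}\label{lem:counts}
Uniformly in $s\ge1$, $0\le h\le1$ and $d\ge d_0$,
\begin{gather}
 I(s)=O(s^{1/2}e^{ps/2}),\qquad
 I(s+h)-I(s)=O\{(she^{ps})^{1/2}+s\},\label{eq:modulus}\\
 \cC(s+h)-\cC(s)=O(he^{ps}+s),\label{eq:count-modulus}\\
 \cC_d(s)-\cC(s)=O(e^{ps}d^{-\rho}+e^{2ps/5}),\label{eq:level}\\
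 I(s)-I^\circ(s+\alpha\log W)=O(e^{(p/2-\varepsilon)s}).
 \label{eq:independent}
\end{gather}
The bounds~\eqref{eq:modulus} also hold for $I^\circ$.
\end{lemma}

\begin{proof}
We use the inequality of \citet[Theorem~1.6]{freedman}. If a martingale
starts at zero, has increments bounded by one, and has terminal value
$S$ and predictable variation $\langle S\rangle$, then
\begin{equation}\label{eq:freedman}
 \PP(|S|>y,\ \langle S\rangle\le w)
 \le2\min\bigl\{e^{-y^2/(2y+2w)},\,(ew/y)^y\bigr\}.
\end{equation}
Our increments are bounded by two, which changes only constants. Our
bounds on predictable variations contain a random constant. We
apply~\eqref{eq:freedman} and the Borel--Cantelli lemma with a
deterministic constant $\kappa$ in its place, and then let
$\kappa\to\infty$.

For an integer $i\ge1$, put $a=e^{pi}$ and take the grid of mesh
$1/\lceil a\rceil$ in $[i,i+2]$. Lemma~\ref{lem:crude} gives
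$\sum_v\varpi(s-T_v)=O(a)$ on this interval. By
Lemma~\ref{lem:one-vertex}, $\sum_vF(s-T_v)$ and its derivative are
$O(a)$ there. At grid points, $I(s)$ and $I(s+h)-I(s)$ thus have
predictable variations $O(a)$ and $O(ah)$. A large multiple of the
bounds in~\eqref{eq:modulus} makes the right side
of~\eqref{eq:freedman} at most $2a^{-3}$, and there are $O(a^2)$ pairs
of grid points. Within a grid cell, $\cC$ is monotone and its centering
changes by $O(1)$, so $I$ oscillates by $O(i)$. This
proves~\eqref{eq:modulus}, and~\eqref{eq:count-modulus} follows. The
same argument applies to $I^\circ$.

Next consider $\cC_d(s)-\cC(s)$ at a grid point. By
Lemma~\ref{lem:one-vertex}, the event $\lambda=1$ contributes
$O(ad^{\eta-1})$ to the sum of the conditional means of the summands,
and $O(ad^{-1/2})$ to the sum of their conditional second moments. On
$\lambda<1$ we have $\zeta=\infty$. Since $N(t)=O(e^{pt})$, this event
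contributes to either sum
\[
 \int N(s-u)\,\PP(\lambda<1,\ \zeta_d\in\mathrm du)
 =O\bigl(ad^p\,\E[q_d(p);\lambda<1]\bigr)=O(ad^{p-p/\lambda_*}).
\]
Hence $\cC_d(s)-\cC(s)$ is $O(ad^{-\rho})$ plus a martingale with
predictable variation $O(ad^{-\rho/2})$. Take $w=\kappa ad^{-\rho/2}$
and
\[
 y=ad^{-\rho}+a^{2/5}\ge(ad^{-\rho})^{1/4}a^{3/10},
\]
so that $y^2/w\ge a^{1/10}/\kappa$. For $d\le a^{4/\rho}$, the first
bound in~\eqref{eq:freedman} is at most $2\exp(-ca^{1/10})$. For
$d>a^{4/\rho}$ we have $w\le\kappa d^{-\rho/4}$, and for large $i$ the
second bound is at most $2d^{-\rho y/8}$. These bounds are summable
over $d$, the grid and large $i$. Monotonicity of $\cC_d$
and~\eqref{eq:count-modulus} extend~\eqref{eq:level} to all $s$.

Finally, put $j=\lceil a^{1/3}\rceil$. For $v\ge j$, replace $T_v$ in
both terms of $I(s)$ by the predictable time $\alpha\log(v/W_j)$. The
two times differ by $O(j^{-\varepsilon})$. As $F'\le C\varpi$, the
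change in $I(s)$ is a martingale with predictable variation
$O(aj^{-\varepsilon})$. By~\eqref{eq:freedman} it is
$O(a^{1/2-\varepsilon/12})$ on the grid. The modified sum differs from
$I^\circ(s+\alpha\log W_j)$ by at most $2j$. Since
$W_j=W+O(j^{-\varepsilon})$, the bounds~\eqref{eq:modulus} for $I$ and
$I^\circ$ give~\eqref{eq:independent}.
\end{proof}

\begin{lemma}\label{lem:degrees}
Uniformly in $n$ and in real $y\ge d_0$ with $s=T_n-\log y\ge1$,
\[
 |\cN_n(y)-\cC(s)|+\Bigl|\cA_n(y)-\int_{-\infty}^s\cC(u)\dd u\Bigr|
 =O(e^{ps}y^{-\rho}+e^{2ps/5}).
\]
\end{lemma}

\begin{proof}
For the count, apply~\eqref{eq:level} with $d=\lfloor y\rfloor$
and~\eqref{eq:count-modulus} with $h=\log(y/d)=O(1/y)$. Next,
$\cA_n(y)=\int_{-\infty}^s\cN_n(e^{T_n-u})\dd u$, and the first bound
can be integrated over $1\le u\le s$. The integral of $\cC$ over
$u\le1$ is finite because $\cC(1)<\infty$. The corresponding integral
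of $\cN_n$ is at most
$\cN_n(e^{T_n-1})\{\log D_{(1)}(n)-T_n+1\}_+$, whose first factor is
$O(1)$. The second factor is also $O(1)$. Indeed,
$X(t)\le\max\{m,2e^t\sup_de^{-\zeta_d}\}$, and
$\sum_ve^{-2pT_v}\sup_de^{-2p\zeta_{v,d}}<\infty$ by
Lemmas~\ref{lem:crude} and~\ref{lem:one-vertex}.
\end{proof}

\subsection{Expansion of the empirical tail}
Put $\varphi_0(u)=\one\{u\ge0\}$ and
$\varphi_1(u)=(u-\alpha)\one\{u\ge0\}$, both zero at $-\infty$. Their
Laplace transforms are $\widehat\varphi_0(z)=1/z$ and
$\widehat\varphi_1(z)=(p-z)/(pz^2)$. Let
$K_i=\widehat\varphi_iM/\Delta$ for $i=0,1$. In $\re z\ge p/2$, the
poles of $K_1$ are the points of $\cP$, with the same orders as
in~\eqref{eq:transfer}. The function $K_0$ has in addition a simple
pole at $p$. On vertical strips, both decay faster than any power of
$|\im z|$.

Fix $1/2<c_-<p/2<c_+<p$ so that $c_-$ lies in the half-plane on which
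$H$ is tame, and every zero of $\Delta$ with $c_-\le\re z\le c_+$ has
real part $p/2$. Define
\begin{align*}
 \Psi_i(u)&=\varphi_i(u-\zeta)-\E\varphi_i(u-\zeta)
   +\frac1{2\pi\ii}\int_{\re z=c_+}e^{zu}K_i(z)U(z)\dd z,\\
 G_i(x)&=\sum_v\Psi_{i,v}(x-\alpha\log v),\\
 P_i(x)&=\sum_{\re z>p/2}\Res\bigl[e^{zx}K_i(z)W^{-\alpha z}R(z)\bigr]
        +\sum_{\re z=p/2}\Res\bigl[e^{zx}K_i(z)H(z)\bigr].
\end{align*}
Thus $G_i(x)$ is a sum of independent centered real variables, and
$P_i$ is an exponential polynomial with random coefficients. The pole
at $p$ contributes $M(p)e^{px}$ to $P_0$.

\begin{proposition}\label{prop:expansion}
Put $x=\xi_n(y)=T_n+\alpha\log W-\log y$. Uniformly over the range in
Lemma~\ref{lem:degrees},
\begin{align*}
 \cN_n(y)&=P_0(x)+G_0(x)+O(e^{px}y^{-\rho}+e^{(p/2-\varepsilon)x}),\\
 \cA_n(y)-\alpha\cN_n(y)
         &=P_1(x)+G_1(x)+O(e^{px}y^{-\rho}+e^{(p/2-\varepsilon)x}).
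\end{align*}
As $x\to\infty$, $G_i(x)=O(e^{cx})$ for every $c>p/2$. For every
$\delta>0$, $G_i(x')-G_i(x)=o(e^{px/2})$ uniformly for
$|x'-x|\le e^{-\delta x}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degrees}, the left sides can be replaced by
$\sum_v\varphi_i(s-T_v-\zeta_v)$, where $s=x-\alpha\log W$. Subtracting
the conditional means leaves $I(s)$ when $i=0$, and
$\int_{-\infty}^sI(u)\dd u-\alpha I(s)$ when $i=1$.
By~\eqref{eq:independent}, these equal the same expressions in
$I^\circ$ at $x$, up to $O(e^{(p/2-\varepsilon)x})$. Those expressions
are the contribution to $G_i(x)$ of the first two terms of $\Psi_i$.

The function $u\mapsto\E\varphi_i(u-\zeta)$ has bilateral Laplace
transform $\widehat\varphi_iM$. By inversion and Lemma~\ref{lem:clock},
the sum of the conditional means is
\[
 \frac1{2\pi\ii}\int_{\re z=2p}e^{zx}K_i(z)W^{-\alpha z}R(z)\dd z .
\]
Move the contour to $\re z=c_+$, which produces the first sum in $P_i$,
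and write $W^{-\alpha z}R=R^\circ+H$. The series $R^\circ$ converges in
$\mathcal H$ and can be integrated term by term. This gives the rest of
$G_i(x)$. In the integral containing $H$, move the contour to
$\re z=c_-$. This gives the second sum in $P_i$ and an error
$O(e^{c_-x})$.

The integral containing $R^\circ$ can be taken along $\re z=c$ for any
$c\in(p/2,c_+]$. It and its derivative in $x$ are therefore
$O(e^{cx})$. Together with~\eqref{eq:modulus} for $I^\circ$, this
proves the assertions about $G_i$.
\end{proof}

Put $x_j=\alpha\log\{j/M(p)\}$. Although $\xi_n$ involves $W$, its
value at an order statistic is close to this deterministic point.

\begin{lemma}\label{lem:threshold}
Assume~\eqref{eq:rate} and fix an integer $l\ge0$. Uniformly for
$\sqrt k<j\le k$,
\begin{gather*}
 \xi_n(y_j)=x_j+O(j^{-\varepsilon}),\qquad
 \cN_n(y_j)=j+o(\sqrt j),\qquad \cN_n(2^ly_j)\sim2^{-pl}j,\\
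 (\cA_n-\alpha\cN_n)(2^ly_j)
 =P_1(\xi_n(y_j)-l\log2)+G_1(x_j-l\log2)+o(\sqrt j).
\end{gather*}
\end{lemma}

\begin{proof}
When $\xi_n(y)-x_j$ is bounded, $y\asymp(n/j)^\alpha$,
and~\eqref{eq:rate} gives $y^{-\rho}=o(j^{-1/2})$. All exponents in
$P_0$ other than $p$ have real part less than $p$.
Proposition~\ref{prop:expansion} thus gives
\[
 \cN_n(y)=je^{p\{\xi_n(y)-x_j\}}\{1+O(j^{-\varepsilon})\}.
\]
Since $y_j>y$ exactly when $\cN_n(y)>j$, the first and third assertions
follow. Also $\cN_n(y_j)\le j<\cN_n(y_j-1)$, and these two counts
differ by $o(\sqrt j)$ by Lemma~\ref{lem:degrees}
and~\eqref{eq:count-modulus}. The last assertion follows from the first
and Proposition~\ref{prop:expansion}.
\end{proof}

\subsection{The limit of the Hill estimator}
For every $c>0$ we have $|\varphi_i(u)|\le C_ce^{cu}$, and $Y$ has all
moments. With Lemma~\ref{lem:continuation}, this gives
$\|\Psi_i(u)\|_4\le Ce^{c_+u}$ for all $u$. Moving the contour in
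$\Psi_i$ to $\re z=c_-$ gives
\begin{equation}\label{eq:psi}
 \Bigl\|\Psi_i(u)-\sum_{\re z=p/2}\Res\bigl[e^{zu}K_i(z)U(z)\bigr]
 \Bigr\|_4\le Ce^{c_-u}.
\end{equation}
The processes $\Psi_i$ are continuous in $L^2$, because $\zeta$ has no
finite atoms. If $\cP$ does not meet the line $\re z=p/2$, the next
lemma therefore applies to them and to linear combinations of their
translates.

\begin{lemma}\label{lem:sums}
Let $\Psi$ be a centered real process, continuous in $L^2$, with
$\|\Psi(u)\|_4\le Ce^{pu/2-\varepsilon|u|}$. For independent copies
$\Psi_v$, put $G(x)=\sum_v\Psi_v(x-\alpha\log v)$ and
$S_j=G(x_j)/\sqrt j$. Then $\E G(x)^2\le Ce^{px}$, and
\[
 S_k\convd N(0,V_\Psi),\qquad
 \frac2{\log k}\sum_{\sqrt k<j\le k}\frac{S_j^2}j\convp V_\Psi,
 \qquad V_\Psi=\frac p{M(p)}\int_\R e^{-pu}\,\E\Psi(u)^2\dd u .
\]
\end{lemma}

\begin{proof}
The first bound follows by adding variances. Write
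$S_j=\sum_v\psi_{v,j}$. With $\delta=\alpha\varepsilon$,
\[
 \|\psi_{v,j}\|_4\le Cv^{-1/2}e^{-\delta|\log(v/j)|}.
\]
The variance $\E S_j^2$ is a Riemann sum for
$\int_0^\infty\E\Psi(-\alpha\log\{M(p)t\})^2\dd t=V_\Psi$, and the
bound justifies its convergence. It also gives
$\sum_v\E\psi_{v,j}^4\to0$, so Lyapunov's theorem applies.

For $i\le j$, the inequality $|\log(v/i)|+|\log(v/j)|\ge\log(j/i)$
gives
\[
 \sum_v\|\psi_{v,i}\|_4\|\psi_{v,j}\|_4\le C(i/j)^{\delta/2}.
\]
Now $\Cov(S_i^2,S_j^2)$ is $2\Cov(S_i,S_j)^2$ plus a sum of fourth
cumulants, each at most $4\|\psi_{v,i}\|_4^2\|\psi_{v,j}\|_4^2$ in
absolute value. Hence $|\Cov(S_i^2,S_j^2)|\le C(i/j)^\delta$. The
logarithmic average has variance $O(1/\log k)$ and mean tending to
$V_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
Lemma~\ref{lem:threshold} gives, uniformly for $\sqrt k<j\le k$,
\begin{equation}\label{eq:hill-expansion}
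 j\{\widehat\alpha_n(j)-\alpha\}=P_1(\xi_n(y_j))+G_1(x_j)+o(\sqrt j).
\end{equation}
In case (i), $P_1=0$, and Lemma~\ref{lem:sums} gives a normal limit. On
$\re z=p/2$, the bilateral Laplace transform of $\Psi_1$ is
\[
 \widehat\varphi_1(z)\{Y^z-M(z)+M(z)U(z)/\Delta(z)\}
 =\widehat\varphi_1(z)\Phi(z),
\]
and $|\widehat\varphi_1(z)|=1/(p|z|)$. Plancherel's identity turns
$V_{\Psi_1}$ into~\eqref{eq:variance}. The rapid decay of $M$ gives
$\E|\Phi(p/2+\ii\omega)|^2\to M(p)$ as $|\omega|\to\infty$, so $V>0$.

In the other cases, put $a_z=\lim_{z'\to z}(z'-z)^rK_1(z')/(r-1)!\ne0$
for $z\in\cZ$. In case (ii), the term $P_1$
in~\eqref{eq:hill-expansion} at $j=k$ is $O(\sqrt k\,(\log k)^{r-1})$,
which is negligible. By~\eqref{eq:psi}, as $u\to\infty$,
\[
 e^{-pu/2}u^{1-r}\Psi_1(u)-\sum_{z\in\cZ}a_zU(z)e^{\ii u\im z}
 \longrightarrow0\quad\hbox{in }L^4.
\]
Substitute $u=x_k-\alpha\log v$, so that $e^{pu}=k/\{M(p)v\}$, and add
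the variances. Labels with $u\le1$ contribute $O(k)$. Comparison with
an integral shows that products of distinct frequencies contribute
$O(k(\log k)^{2r-2})$. Therefore
$\Var G_1(x_k)\sim V_*k(\log k)^{2r-1}$, where
\begin{equation}\label{eq:critical-variance}
 V_*=\frac{\alpha^{2r-2}}{(2r-1)M(p)}\sum_{z\in\cZ}|a_z|^2\,\E|U(z)|^2 .
\end{equation}
This is positive by Lemma~\ref{lem:continuation}. The fourth moments of
the summands add to $O(k^2(\log k)^{4r-4})$, so Lyapunov's theorem
proves (ii).

In case (iii), $G_1(x_k)=o(k^\theta)$ by
Proposition~\ref{prop:expansion}, and
\[
 P_1(x)=x^{r-1}\sum_{z\in\cZ}a_zW^{-\alpha z}R(z)e^{zx}
         +o(x^{r-1}e^{\theta px}).
\]
Since $\xi_n(y_k)=x_k+o(1)$, the expansion holds with
$Z_z=\alpha^{r-1}a_z\{WM(p)\}^{-\alpha z}R(z)$. These variables are
nonzero by Lemma~\ref{lem:nonzero}. Every subsequence has a further
subsequence along which all the phases $k^{\ii\alpha\im z}$ converge.
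Along it, $\sum_zZ_zk^{\ii\alpha\im z}$ has an almost surely nonzero
limit, by the same lemma. Thus
$\sqrt k\,|\widehat\alpha_n(k)-\alpha|\to\infty$ in probability. In
case (ii) this follows from $V_*>0$.
\end{proof}

\subsection{The filtered estimator}
\begin{proof}[Proof of Theorem~\ref{thm:filter}]
In the variable $x=\xi_n(y)$, doubling $y$ becomes the shift
$\tau g(x)=g(x-\log2)$. Let $r_z$ be the order of $z\in\cP$. Let
$\mathcal E$ be the span of the functions $x^ie^{zx}$ with $z\in\cP$
and $0\le i<r_z$, and let $\mathcal E_+$ be spanned by $\mathcal E$ and
$e^{px}$. Then $P_0\in\mathcal E_+$ and $P_1\in\mathcal E$. Let $Q$ be
the least common multiple of the polynomials $(t-2^{-z})^{r_z}$, with
$Q=1$ if $\cP$ is empty. It is real and monic, and its roots have
moduli in $(2^{-p},2^{-p/2})$. Put $Q_+(t)=(t-2^{-p})Q(t)$ and
$\nu_0=\deg Q_+$.

By Lemma~\ref{lem:nonzero}, the coefficient of $e^{zx}$ in $P_0$ is a
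polynomial of exact degree $r_z-1$. The operator $\tau-2^{-z}$ lowers
that degree by exactly one. Almost surely, therefore,
\begin{equation}\label{eq:minimal}
 B(\tau)P_0=0\quad\hbox{if and only if}\quad Q_+\hbox{ divides }B.
\end{equation}
Write $\|g\|_{(x)}$ for the $L^2$ norm on $[x-\log2,x]$. The space
$\mathcal E_+$ is finite-dimensional and translation invariant, and all
its exponents have real part greater than $c_+$. Hence
\begin{equation}\label{eq:decay}
 |g(x)|+\|g\|_{(x)}\le Ce^{-c_+(x'-x)}\|g\|_{(x')},
 \qquad g\in\mathcal E_+,\quad x\le x'.
\end{equation}

We first identify the filter. Put $x'=\xi_n(y_{k'})=x_{k'}+o(1)$ and
$\beta=\alpha c_+>1/2$, and regard $\cN_n$ as a function of $x$. By
Proposition~\ref{prop:expansion} and Lemma~\ref{lem:sums}, the $L^2$
norm of $\cN_n-P_0$ on any interval of fixed length around $x_{k'}$ is
$O_p(\sqrt{k'})$. The criterion~\eqref{eq:least-squares} equals
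$\|B(\tau)\cN_n\|_{(x')}^2$. Let $|B|$ be the Euclidean norm of the
coefficients. Uniformly over $B$ of degree at most $\nu_0$,
\begin{equation}\label{eq:noise}
 \|B(\tau)(\cN_n-P_0)\|_{(x')}\le|B|\,O_p(\sqrt{k'}).
\end{equation}
By~\eqref{eq:minimal} and~\eqref{eq:decay} with $x=0$, there is a
random $c>0$ such that, for large $n$,
\begin{equation}\label{eq:signal}
 \|B(\tau)P_0\|_{(x')}\ge c\,(k')^\beta|B|
 \qquad\hbox{whenever }\deg B<\nu_0.
\end{equation}
A monic polynomial has $|B|\ge1$. With probability tending to one, all
degrees below $\nu_0$ are therefore rejected. Degree $\nu_0$ is
accepted with probability tending to one, because the criterion at
$Q_+$ is $O_p(k')$. On this event, minimality and~\eqref{eq:noise} give
\[
 \|\widehat Q_+(\tau)P_0\|_{(x')}
 \le(1+|\widehat Q_+-Q_+|)\,O_p(\sqrt{k'}).
\]
Applying~\eqref{eq:signal} to $\widehat Q_+-Q_+$ shows that
$\widehat Q_+\convp Q_+$, and then that
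$\|\widehat Q_+(\tau)P_0\|_{(x')}=O_p(\sqrt{k'})$. The root $2^{-p}$ of
$Q_+$ is simple and has strictly smallest modulus. Thus
$\widehat t\convp2^{-p}$ and $\widehat Q\convp Q$.

Next we show that the estimated filter removes $P_1$. The map
$\mathcal Jg(x)=\int_{-\infty}^xg(u)\dd u-\alpha g(x)$ sends
$\mathcal E_+$ into $\mathcal E$. We have $P_1=\mathcal JP_0$ because
$K_1=(1/z-\alpha)K_0$. With probability tending to one, $\widehat t$ is
bounded away from the spectrum of $\tau$ on $\mathcal E$, and
\[
 \widehat Q(\tau)P_1
 =(\tau-\widehat t\,)^{-1}\mathcal J\,\widehat Q_+(\tau)P_0 .
\]
These operators commute with translations, so their norms with respect
to $\|\cdot\|_{(x')}$ do not depend on $x'$. Hence
$\|\widehat Q(\tau)P_1\|_{(x')}=O_p(\sqrt{k'})$, and~\eqref{eq:decay}
gives
\[
 \max_{\sqrt k<j\le k}j^{-1/2}\,|\widehat Q(\tau)P_1(\xi_n(y_j))|
 =O_p\{(k/k')^{\beta-1/2}\}=o_p(1).
\]

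Lemma~\ref{lem:threshold} now yields, uniformly for $\sqrt k<j\le k$,
\[
 \widehat Q(\cA_n-\alpha\cN_n)(y_j)
   =\widehat Q(\tau)G_1(x_j)+o_p(\sqrt j),\qquad
 \widehat Q\cN_n(y_j)=j\{Q(2^{-p})+o_p(1)\}.
\]
Let $S_j$ be as in Lemma~\ref{lem:sums} for
$\Psi=Q(\tau)\Psi_1/Q(2^{-p})$, and put $\widetilde V=V_\Psi$. Then
\[
 \bigl|\sqrt j\{\widetilde\alpha_n(j)-\alpha\}-S_j\bigr|
 \le o_p(1)\Bigl\{1+j^{-1/2}\sum_{l<\nu_0}|G_1(x_j-l\log2)|\Bigr\},
\]
where $o_p(1)$ is uniform in $j$ and the expression in braces has
bounded second moment. Lemma~\ref{lem:sums} gives the normal limit and
\[
 \frac2{\log k}\sum_{\sqrt k<j\le k}\{\widetilde\alpha_n(j)-\alpha\}^2
 \convp\widetilde V .
\]
Since $k\{\widetilde\alpha_n(k)-\alpha\}^2/\log k\convp0$, the triangle
inequality in $\ell^2$ allows $\alpha$ to be replaced by
$\widetilde\alpha_n(k)$.

By Plancherel's identity, $\widetilde V$ is given
by~\eqref{eq:variance} with the additional factor
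$|Q(2^{-p/2-\ii\omega})/Q(2^{-p})|^2$ in the integrand. This factor is
bounded below, so $\widetilde V>0$. If $\cP$ is empty, then $\nu_0=1$
and $Q=1$. The argument for $\widehat\alpha_n$ is then the same,
starting from~\eqref{eq:hill-expansion}.
\end{proof}

\section{Discussion}\label{sec:discussion}
The $k$ largest degrees belong mainly to vertices with labels of order
$k$. They record how the graph grew when it had that size, and later
growth does not erase the record. For an affine rule the total weight
is a deterministic function of the size. For other rules it depends on
the composition of the graph, which may settle slowly, and the poles
of~\eqref{eq:transfer} describe this relaxation. This explains why a
change of the rule at finitely many degrees can destroy the central
limit theorem for a statistic that uses only the largest ones.

Theorem~\ref{thm:filter} holds for each fixed rule. It is not uniform
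over the class, and it excludes poles on the line $\re z=p/2$, although
Theorem~\ref{thm:hill} covers them. The variance estimate averages over
a logarithmic range of scales, so it should be expected to converge
slowly. Condition~\eqref{eq:rate} involves the unknown product
$\alpha\rho$, as conditions that remove the bias usually do. Every
sequence $k\to\infty$ with $k=n^{o(1)}$ satisfies it for all rules in
the class.

We do not treat ranks selected from the data, random numbers of edges
per vertex, or continuous multiplicative fitness. In the last case the
continuation in Lemma~\ref{lem:continuation} fails, and the degree tail
can have logarithmic corrections.

\appendix
\section{The degree process of one vertex}\label{sec:tools}
All constants in this appendix are deterministic. Write
$\sigma_d=\sum_{j=m}^dE_j/f(j)$, with standard exponential variables
$E_j$ independent of each other and of $f$. By~\eqref{eq:rule},
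$f(j)\asymp j$ and $1/f(j)=1/(\lambda j)+O(j^{\eta-2})$. Taking
logarithms gives
\begin{equation}\label{eq:products}
 q_d(c)\asymp d^{-c/\lambda},
\end{equation}
uniformly for $c$ in compact subsets of $(0,\infty)$. The series
$\sum_j(E_j-1)/f(j)$ converges almost surely. Hence $\zeta_d\to\zeta$,
and $\zeta$ is finite exactly when $\lambda=1$.

\subsection{Passage times}
\begin{lemma}\label{lem:one-vertex}
For every $c>0$, $\E\sup_de^{-c\zeta_d}<\infty$. The function $M$ is
analytic for $\re z>0$ and decays faster than any power on closed
vertical strips there. It has no zeros if $f$ is nonrandom on
$\{\lambda=1\}$. We have $F+F'\le C\varpi$, and there is an integer
$d_0\ge m$ such that, for $d\ge d_0$ and $u\in\R$,
\begin{align*}
 |\PP(\lambda=1,\ \zeta_d\le u)-F(u)|&\le Cd^{\eta-1}\varpi(u),\\
 \PP(\lambda=1,\ \one\{\zeta_d\le u\}\ne\one\{\zeta\le u\})
   &\le Cd^{-1/2}\varpi(u).
\end{align*}
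\end{lemma}

\begin{proof}
Given $f$, the sequence $e^{-c\sigma_d/2}/q_d(c/2)$ is a martingale.
By~\eqref{eq:products}, it is bounded in $L^2$ and dominates a constant
multiple of $e^{-c\zeta_d/2}$. Doob's inequality gives the first
assertion. It follows that $d^z\E q_d(z)\to M(z)$ locally uniformly on
$\re z>0$, and the event $\lambda<1$ contributes nothing to the limit.
The statement about zeros follows from Hurwitz's theorem.

Condition on $f$ with $\lambda=1$. For $c=\re z$ and $d\ge m+j-1$,
\[
 |d^zq_d(z)|\le d^cq_d(c)\prod_{i=m}^{m+j-1}\frac{f(i)+c}{|f(i)+z|}
 \le C_j(1+|z|)^{-j}.
\]
This proves the decay of $M$. Laplace inversion along $\re z=p/2$ and
$\re z=2p$ bounds $F$ and $F'$ by $C\varpi$. For $d\ge m+3$, it also
bounds by $C\varpi$ the first two derivatives of the conditional
distribution function $F_d$ of $\zeta_d$.

The remainder
$\epsilon_d=\zeta-\zeta_d=\sum_{j>d}\{E_j/f(j)-\log(j/(j-1))\}$ is
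conditionally independent of $\zeta_d$. Its conditional mean is
$O(d^{\eta-1})$ and its conditional fourth moment is $O(d^{-2})$.
Choose $d_0\ge m+3$ with $f(j)\ge8p$ for $j>d_0$. Then
$\E(e^{4p|\epsilon_d|}\mid f)\le C$ for $d\ge d_0$. Given $f$, the two
quantities to be bounded are the absolute value of the mean, and the
mean of the absolute value, of $F_d(u-\epsilon_d)-F_d(u)$. Use Taylor's
formula to second and first order, respectively, together with
$\varpi(u+h)\le e^{2p|h|}\varpi(u)$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Analytic continuation}
\begin{lemma}\label{lem:continuation}
The function $\Pi L$ extends almost surely to an analytic function on
$\re z>1/2$. For each $c>1/2$, the variable
$\sup_{\re z\ge c}|\Pi(z)L(z)|(1+|z|)^{-|\Lambda|-1}$ has all moments,
and $\ell(z)\to0$ as $|z|\to\infty$ in $\re z\ge c$. The zeros of
$\Delta$ in that half-plane are finite in number and are exactly the
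roots of $\ell(z)=m$ there. Exactly one root $p$ lies in $(1,\infty)$.
It is simple, and all other roots have real part less than $p$. At
every root, $\E|U(z)|^2>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:products},
$\PP(X(t)>d)\le e^{ct}\E q_d(c)\le C_c(e^t/d)^c$ for every $c>0$. Thus
$\|X(t)\|_q\le C_qe^t$ for all $q\ge1$. Put $g(d)=f(d)-\lambda d$ and
\[
 \Xi(t)=X(t)-m-\lambda\int_0^tX(s)\dd s
       =\int_0^tg(X(s))\dd s+\mathcal M(t).
\]
Given $f$, $\mathcal M$ is a martingale with quadratic variation $X-m$.
The Burkholder--Davis--Gundy inequality and $|g(d)|\le C\sqrt d$ give
$\|\Xi(t)\|_q\le C_qe^{t/2}$. For $\re z>1$ we have
$\int_0^\infty e^{-zt}X(t)\dd t=\{m+L(z)\}/z$, and therefore
\begin{equation}\label{eq:continuation}
 (z-\lambda)L(z)=\lambda m+z^2\int_0^\infty e^{-zt}\,\Xi(t)\dd t .
\end{equation}
The variable $\int_0^\infty e^{-ct}|\Xi(t)|\dd t$ has all moments for
$c>1/2$. This proves the continuation and the moment bound. Taking
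expectations gives
\begin{equation}\label{eq:ell}
 \ell(z)=\sum_{\mu\in\Lambda}\frac1{z-\mu}
 \Bigl\{\mu m\,\PP(\lambda=\mu)
   +z\int_0^\infty e^{-zt}\,\E[g(X(t));\lambda=\mu]\dd t\Bigr\}.
\end{equation}
By the Riemann--Lebesgue lemma, $\ell(z)\to0$ as $|z|\to\infty$ in
$\re z\ge c$. Hence the roots there are finite in number.

For $\mu>1/2$ and real $z>\mu$, the term indexed by $\mu$
in~\eqref{eq:ell} equals $\sum_d\E[q_d(z);\lambda=\mu]$, by uniqueness
of analytic continuation. By~\eqref{eq:products}, it diverges as
$z\downarrow\mu$. So $\ell$ has a simple pole at $\mu$, and
$\Delta(\mu)\ne0$. In particular, $\ell$ decreases from $\infty$ to $0$
on $(1,\infty)$, with negative derivative. If $\re z\ge p$ and
$z\ne p$, then $|q_d(z)|<q_d(p)$, so $|\ell(z)|<m$.

Finally, for $\re z>1$,
\[
 \E\{L(z)\mid f,\sigma_m\}=e^{-z\sigma_m}\,\E\{L(z)\mid f\}/q_m(z),
\]
and this identity persists under continuation. At a root,
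$\E\{L(z)\mid f\}$ has mean $m$ and so is nonzero with positive
probability. Given $f$, the variable $e^{-z\sigma_m}$ is not constant.
Hence $L(z)$ is not constant, and $\Pi(z)\ne0$ gives $\E|U(z)|^2>0$.
\end{proof}

\section{Poles and variances in special cases}\label{sec:examples}
\subsection{Affine rules and their perturbations}
Let $f(d)=d+g(d)$ be nonrandom. We claim that $\cP$ is empty if
\[
 \sum_{d\ge m}|g(d+1)-g(d)|<2mp,
\]
and hence whenever this sum is at most $2m$. Indeed,~\eqref{eq:ell}
gives
\[
 \Delta(z)=m(z-1)-f(m)-\sum_d\{g(d+1)-g(d)\}q_d(z).
\]
For $\re z\ge p/2$ and $t\ge0$, integration along the segment from $p$
to $z$ gives
\[
 |e^{-zt}-e^{-pt}|\le\frac2p|z-p|(e^{-pt/2}-e^{-pt})\le\frac{|z-p|}{2p}.
\]
The same bound holds for $|q_d(z)-q_d(p)|$, so
$\Delta(z)-\Delta(p)\ne0$ for $z\ne p$.

For $f(d)=d+\delta$, we have $p=2+\delta/m$, and $Y$ has the Gamma law
of shape $m+\delta$. Put $B(z)=\int_0^\infty e^{-zt}\dd\mathcal M(t)$.
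On $\re z=p/2$, equation~\eqref{eq:continuation} gives
\[
 \Phi(z)=Y^z-M(z)-\frac{zM(z)}{m\bar z}B(z),\qquad
 \E|B(z)|^2=\frac{m+\delta}{p-1}=m.
\]
The conditional mean of $Y^z$ at time $t$ is
$e^{-zt}\Gamma(X(t)+\delta+z)/\Gamma(X(t)+\delta)$. Its jump size,
multiplied by the jump rate, is $z$ times its current value. Hence
$\E\{Y^z\overline{B(z)}\}=zM(z)/\bar z$, and
\[
 \E|\Phi(z)|^2=M(p)-(1+1/m)|M(z)|^2 .
\]
Write $|M(z)|^2=\E\{Y^z(Y')^{\bar z}\}$ for an independent copy $Y'$.
The Fourier transform of the Cauchy density turns~\eqref{eq:variance}
into
\[
 V=\alpha^2\Bigl\{1-\Bigl(1+\frac1m\Bigr)
       \frac{\E(Y\wedge Y')^p}{\E Y^p}\Bigr\},
\]
which is the variance found by \citet{wanga}.

\subsection{Two fitness values}
\begin{proof}[Proof of Corollary~\ref{cor:examples}(a) and (b)]
Here $\rho=1$ and $M$ has no zeros. By~\eqref{eq:ell}, the equation
$\ell(z)=m$ reads
\[
 \frac a{z-1}+\frac{1-a}{2z-1}=1,
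 \qquad\hbox{or}\qquad z^2-(2+a/2)z+1=0 .
\]
Its roots are $p$ and $1/p$. Thus $\cP$ is empty exactly when
$p>\sqrt2$, that is, when $a>3\sqrt2-4$. Otherwise $\cP=\{1/p\}$, $r=1$
and $\theta=\alpha^2$. For $a=1/10$ the roots are $5/4$ and $4/5$. Then
$\theta=16/25$, and~\eqref{eq:rate} amounts to $k\to\infty$ and
$k=o(n^{8/13})$. This proves (a).

For (b), use
$\|\Phi(z)\|_2\ge|M(z)|\,\|U(z)\|_2/|\Delta(z)|-M(p)^{1/2}$ on
$\re z=p/2$. All these quantities are continuous in $a$ and $z$. At
$a=3\sqrt2-4$ we have $\Delta(p/2)=0$ and $\|U(p/2)\|_2>0$. The
limiting integrand in~\eqref{eq:variance} is then at least
$c\omega^{-2}$ near zero, and Fatou's lemma gives $V\to\infty$.
\end{proof}

\subsection{Slow convergence without fitness}
\begin{proof}[Proof of Corollary~\ref{cor:examples}(c)]
Put $p=1/\alpha$, $a=mp/2$ and $u(z)=a/(a+z)$. For an integer $j\ge1$,
let $\kappa_j=m(p-1)\{1+u(p)^{-j}\}/2$ and
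\[
 f(d)=a\quad(m\le d<m+j),\qquad
 f(d)=\kappa_j+d-m-j\quad(d\ge m+j).
\]
This rule satisfies~\eqref{eq:rule} and is nondecreasing for large $j$.
Summing the constant and affine parts separately gives
\[
 \ell(z)=\frac az\{1-u(z)^j\}+\frac{\kappa_ju(z)^j}{z-1},
 \qquad\ell(p)=m.
\]
As $j\to\infty$, $\ell(p+w/j)\to\frac m2\{1+e^{-w/(a+p)}\}$ locally
uniformly in $w\in\mathbb C$. The limit equals $m$ at
$w=2\pi\ii(a+p)$. By Hurwitz's theorem, $\ell(z)=m$ has a root
$z_j=p+\{2\pi\ii(a+p)+o(1)\}/j$. Since $M$ has no zeros, $z_j\in\cP$
for large $j$, and $\theta\ge\alpha\re z_j\to1$.
\end{proof}

\end{document}
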